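# Iterated singular integrals with random multipliers: ergodic limits, sharp rates and Gaussian fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astala, Rohde, Saksman and Tao proved that iterated singular integrals with i.i.d. multiscale multipliers have a deterministic weak limit. We remove the independence and the regularity of the envelopes, compute the limit, and prove almost sure convergence without passing to a subsequence of scales. For independent multipliers we prove a central limit theorem and find the optimal convergence exponent for Lipschitz envelopes. For the associated random $K$-quasiconformal maps, the optimal fluctuation exponent is $\min(1,2/K)$. The fluctuations are asymptotically Gaussian if $K<2$ or the envelope is Hölder continuous.

## 1. Introduction

### 1.1 Setting

Let $Q=[0,1)^d$, $\lambda(y)=1+|y|$ and $0<\delta<1$. A *singular integral* is a Fourier multiplier whose symbol is smooth off the origin and homogeneous of degree $0$. Operators act from right to left. We study
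$$h_\delta=\mu_mT_{m-1}\mu_{m-1}\cdots T_1\mu_1,$$
where the $T_j$ are singular integrals and the $\mu_j$ are random functions depending on $\delta$.

Let $\tau$ be an ergodic measure-preserving $\mathbb Z^d$-action on $(\Omega,\mathbb P)$. A field $a$ is *stationary* if $a(y+n,\omega)=a(y,\tau_n\omega)$ for $n\in\mathbb Z^d$. Let $\mathcal S^p$ be the space of stationary fields with the norm of $L^p(Q\times\Omega)$. Put $\langle a\rangle=\mathbb E\int_Qa$ and $a^\delta(x)=a(x/\delta)$. With $[f]_\delta(n)$ the average of $f$ over $\delta(n+Q)$, set
$$f\otimes_\delta g\,(x)=\sum_n[f]_\delta(n)\,g(x/\delta-n,\tau_n\omega),\qquad a_g(y)=\sum_ng(y-n,\tau_n\omega).$$

In the *independent case*, $\Omega=\Omega_0^{\mathbb Z^d}$ has a product measure, $(\tau_n\omega)_l=\omega_{n+l}$, and $g=g(y,\omega_0)$. Such a $g$ is *localized* if $\lambda^Ng\in L^p(\mathbb R^d\times\Omega_0)$ for all $N$ and all $1<p<\infty$.

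### 1.2 Previous results

Astala, Rohde, Saksman and Tao [1, Theorems 1.1 and 3.8] treat the independent case. Their multipliers are finite sums of terms $f\otimes_\delta g$, plus a remainder that is polynomially small in each $L^p(\mathbb R^d\times\Omega)$. Here $g$ is localized and the *envelope* $f$ satisfies an $L^p$-Hölder condition for every $1<p<\infty$. They find a deterministic $h_0$ and an unspecified $\varepsilon>0$ such that
$$\mathbb P\Big(\Big|\int\psi\,(h_\delta-h_0)\Big|\ge\delta^\varepsilon\Big)\lesssim\delta^\varepsilon\qquad(\psi\in C_c^\infty),$$
and deduce almost sure convergence along geometric sequences. Their proof bounds the variance by $O(\delta^{d-\varepsilon'})$ for every $\varepsilon'>0$. To my knowledge these are the best results for general iterated singular integrals.

They also deduce that random quasiconformal maps converge [1, Theorem 1.6]. Ivrii and Marković [2] and Iofin [3] prove convergence for independent cells without uniform ellipticity. None of these papers identifies the fluctuations.

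For divergence-form equations, qualitative ergodic homogenization is classical [4]. Gaussian fluctuations are known for stationary coefficients under independence or mixing assumptions [5–8]. The stationary setting corresponds to a Beltrami equation with constant envelope. It does not include general singular integrals or rough envelopes.

### 1.3 New results

Let $T^\sharp$ be the bounded operator on $\mathcal S^p$ determined by
$$T^\sharp1=0,\qquad T^\sharp(\eta*b)=(T\eta)*b\quad\text{for } b\in\mathcal S^\infty,\ \hat\eta\in C_c^\infty(\mathbb R^d\setminus\{0\}).$$
It is constructed in Lemma 4.

**Theorem 1 (ergodic multipliers).** Let $1<p_j<\infty$ and $1/p=\sum_j1/p_j<1$. Suppose each $\mu_j$ has one of the following forms.

* **(A)** $\mu_j=f_ja_j^\delta$. Either $f_j\in L^{p_j}$ and $a_j\in\mathcal S^\infty$, or $f_j$ is bounded with compact support and $a_j\in\mathcal S^{p_j}$.
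* **(B)** $\mu_j=f_j\otimes_\delta g_j$, where $f_j\in L^{p_j}$ and $W_j(\omega):=\|\lambda^dg_j(\cdot,\omega)\|_{p_j}$ is in $L^{p_j}(\Omega)$. Put $a_j=a_{g_j}$.

Define
$$h_0=\sum_{J\subset\{1,\dots,m-1\}}\langle a_mB_{m-1}\cdots B_1a_1\rangle\;f_mA_{m-1}\cdots A_1f_1,$$
where $(A_j,B_j)=(T_j,\langle\cdot\rangle)$ for $j\in J$, and $(A_j,B_j)=(I,T_j^\sharp)$ otherwise.

(a) For every $\psi\in L^{p'}$, $\int\psi h_\delta\to\int\psi h_0$ in $L^p(\Omega)$.

(b) Suppose that for each factor of type (B), either $W_j$ is bounded, or $W_j\in L^{2p_j}$ and $f_j\in L^{2p_j}$ has compact support. Then almost surely $h_\delta\to h_0$ weakly in $L^p$, as $\delta\to0$ through all real values.

Both parts extend to finite sums by multilinearity. By Hölder's inequality, (a) also allows the remainders of [1]. The quantitative results below exclude such remainders, which can have arbitrarily small exponents.

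**Theorem 2 (fluctuations and rate).** In the independent case, let each $\mu_j$ be a finite sum of terms $f\otimes_\delta g$, with $g$ localized and $f\in\bigcap_{1<p<\infty}L^p$. Let $Z_\delta=\int\psi h_\delta$, where $\psi\in C_c^\infty$.

(a) The variables $\delta^{-d/2}(Z_\delta-\mathbb EZ_\delta)$ converge in law, and with all moments, to a centered Gaussian. The convergence is joint over finitely many $\psi$. The covariance is given by (4) and (6) below.

(b) If the envelopes are compactly supported and $\alpha$-Hölder, $0<\alpha\le1$, then
$$\Big\|Z_\delta-\int\psi h_0\Big\|_{L^r(\Omega)}\lesssim\delta^\theta\qquad\text{for all }r<\infty,\quad 0<\theta<\min(\alpha,d/2).$$

(c) The exponent $d/2$ in (a) is optimal. For $\alpha=1$, so is the exponent $\min(1,d/2)$ in (b).

For the last theorem take $d=2$ and the independent case. As in [1], assume that $|g(y,t)|\lesssim_N\lambda(y)^{-N}$ for all $N$, and that $a=a_g$ satisfies $|a|\le1$ everywhere. Let $\phi$ be measurable and vanish outside the unit disc $\mathbb D$, with $|\phi|\le k<1$. Put $K=(1+k)/(1-k)$. Let $F_\delta(z)=z+O(1/z)$ be the principal solution of
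$$\bar\partial F_\delta=\phi\,a^\delta\,\partial F_\delta .$$
Write $F_0$ for its deterministic limit, which is described in §6.1.

**Theorem 3 (random quasiconformal maps).** Let $Z_\delta=\int\psi F_\delta$, with $\psi$ bounded and compactly supported.

(a) Let $\theta=1$ if $K<2$, and $0<\theta<2/K$ otherwise. Then for all $s>0$,
$$\mathbb P\big(|Z_\delta-\mathbb EZ_\delta|>s\delta^\theta\big)\le4e^{-cs^2},\qquad c=c(g,k,\psi,\theta)>0.$$

(b) Suppose that $K<2$, or that $\phi$ is Hölder continuous on $\mathbb C$. Then, jointly in law when tested against finitely many $\psi$,
$$\frac{F_\delta(w)-\mathbb EF_\delta(w)}{\delta}\longrightarrow\frac1\pi\int_{\mathbb D}\frac{(\partial F_0(z))^2}{F_0(w)-F_0(z)}\,d\mathcal W(z).$$
Here $\mathcal W$ is a complex Gaussian white noise. Its covariance at $z$ depends only on $\phi(z)$ and the law of $g$.

(c) For every $K>1$ and $\theta>\min(1,2/K)$, there are data $(\phi,g)$ admissible in [1, Theorem 1.6] and $\psi\in C_c^\infty$ such that $\|Z_\delta-\mathbb EZ_\delta\|_2\gtrsim\delta^\theta$ for small $\delta$. In particular, (b) fails for general envelopes whenever $K>2$.

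The central limit theorems are centered at the mean. I do not decide the endpoint exponent in Theorem 2(b), or in Theorem 3(a) for $K\ge2$. I also do not treat the degenerate setting of [2, 3].

The proofs borrow stochastic two-scale convergence and unfolding [9–11], and Calderón's transference [12]. The use of a lexicographic martingale together with higher integrability comes from Biskup, Salvi and Wolff [5]. The modulus comparison in §6.3 is the classical one behind the Teichmüller–Wittich theorem.

## 2. Two-scale convergence and Theorem 1

Let $1<p<\infty$ and $\mathcal L^p=L^p(\mathbb R^d;\mathcal S^p)$. An *elementary tensor* is a finite sum $V=\sum f_i\otimes a_i$ with $f_i\in L^p$ and $a_i\in\mathcal S^\infty$. Put $V^\delta=\sum f_ia_i^\delta$.

For a family $u=(u_\delta)$ we use one of two seminorms.

* In the *mean mode*, $[u]_p=\limsup_{\delta\to0}\|u_\delta\|_{L^p(\mathbb R^d\times\Omega)}$.
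* In the *almost sure mode*, $[u]_p$ is the least $c$ such that $\limsup_{\delta\to0}\|u_\delta(\cdot,\omega)\|_p\le c$ almost surely.

The ergodic theorem says that for $b\in\mathcal S^1$, almost surely $\int_Pb^\delta\to|P|\langle b\rangle$ for every cube $P$. It follows that in both modes
$$[V^\delta]_p=\|V\|_{\mathcal L^p}.\tag{1}$$
This is immediate when the $f_i$ are step functions. The general case follows by approximation, since the $a_i$ are bounded.

Write $u\rightrightarrows U$ in $L^p$ if there are elementary tensors $V_i\to U$ in $\mathcal L^p$ with $[u-V_i^\delta]_p\to0$. This convergence has three properties.

* By (1), $[u-V^\delta]_p=\|U-V\|$ for every elementary $V$. The relation $\rightrightarrows$ is linear, and is preserved under limits in $[\cdot]_p$ and $\mathcal L^p$.
* If $u\rightrightarrows U$ in $L^p$, $v\rightrightarrows V$ in $L^q$ and $1/r=1/p+1/q<1$, then $uv\rightrightarrows UV$ in $L^r$, by Hölder's inequality.
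* If $u\rightrightarrows U$, then $u_\delta$ converges weakly to $\langle U\rangle$, in the sense of Theorem 1(a) or 1(b) according to the mode. For elementary tensors this is the ergodic theorem, and the general case follows by approximation.

**Lemma 4.** The operator $T^\sharp$ is well defined and bounded on $\mathcal S^p$, and $\langle T^\sharp a\rangle=0$. In either mode, $u\rightrightarrows U$ implies
$$Tu\rightrightarrows\mathbf TU:=T\langle U\rangle+T^\sharp U.$$
Moreover $\|\mathbf T\|\le\|T\|_{p\to p}$, and $\mathbf T$ is an isometry if $T$ is.

*Proof.* Let $\mathcal D$ be the span of the fields $\eta*b$ in the definition of $T^\sharp$. These fields have mean zero. Choose $\chi$ with $\hat\chi\in C_c^\infty$ equal to $1$ near $0$, and put $\chi_r=r^{-d}\chi(\cdot/r)$. For $b\in\mathcal S^\infty$, continuity of translations and the ergodic theorem give
$$(\chi_r-\chi_R)*b\to b-\langle b\rangle\quad\text{in }\mathcal S^p\qquad(r\to0,\ R\to\infty).$$
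So $\mathbb C\oplus\mathcal D$ is dense in $\mathcal S^p$.

Let $\hat f\in C_c^\infty$ and $a=\eta*b$. Choose $\kappa$ with $\hat\kappa\in C_c^\infty$ equal to the symbol of $T$ near $\operatorname{supp}\hat\eta$. The spectrum of $fa^\delta$ lies in $\operatorname{supp}\hat f+\delta^{-1}\operatorname{supp}\hat\eta$. By homogeneity, for small $\delta$,
$$T(fa^\delta)(x)=\int\kappa(y)f(x-\delta y)a(x/\delta-y)\,dy.$$
Since $\kappa*a=(T\eta)*b$, we get
$$\|T(fa^\delta)-f\,((T\eta)*b)^\delta\|_p\le\delta\|\nabla f\|_p\|a\|_\infty\int|y||\kappa(y)|\,dy.$$

Thus $[TV^\delta-(\mathbf TV)^\delta]_p=0$ whenever $V$ is a finite sum of tensors $f\otimes a$ with $\hat f\in C_c^\infty$ and $a\in\mathbb C\oplus\mathcal D$. Here $\mathbf TV$ may be computed from any such representation. By (1),
$$\|\mathbf TV\|=[TV^\delta]_p\le\|T\|\,\|V\|,$$
with equality if $T$ is an isometry. Hence $\mathbf T$ is well defined and extends to $\mathcal L^p$. Taking $V=f\otimes a$ with $a\in\mathcal D$ gives the assertions about $T^\sharp$. Finally, $[Tu-(\mathbf TV)^\delta]_p\le\|T\|\,\|U-V\|$, and such $V$ are dense. ∎

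*Proof of Theorem 1.* We show that $\mu_j\rightrightarrows f_j\otimes a_j$ in $L^{p_j}$. Drop the index $j$. For type (A), either the tensor is elementary, or we truncate $a$ and use the ergodic theorem.

For type (B), use $\sum_n\lambda(y-n)^{-dp'}\lesssim1$ and Hölder's inequality, as in [1, Lemma 2.7]. This gives
$$\|f\otimes_\delta g\|_p^p\lesssim\delta^d\sum_n|[f]_\delta(n)|^p\,W(\tau_n\omega)^p,\qquad\|a_g\|_{\mathcal S^p}\lesssim\|W\|_p.\tag{2}$$
In the mean mode, $[f\otimes_\delta g]_p\lesssim\|f\|_p\|W\|_p$. In the almost sure mode it is $\lesssim\|f\|_p\|W\|_\infty$. For $f$ supported in a fixed ball it is also $\lesssim\|f\|_{2p}\|W\|_{2p}$, by Cauchy–Schwarz and the ergodic theorem. In every case we may therefore assume $f\in C_c$.

For such $f$, (2) gives $[f\otimes_\delta g]_p\lesssim_f\|W\|_p$ in both modes. So we may also assume that $g$ is bounded and supported in a fixed ball. Then $f\otimes_\delta g-fa_g^\delta$ has uniformly bounded support and tends uniformly to zero.

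Lemma 4 and the product rule now give
$$h_\delta\rightrightarrows(f_m\otimes a_m)\mathbf T_{m-1}\cdots\mathbf T_1(f_1\otimes a_1)\quad\text{in }L^p.$$
Expanding each $\mathbf T_j$ into its two terms and taking the mean gives $h_0$. ∎

## 3. Resampling one cell

From now on we are in the independent case. Let $\hat\Omega=\Omega\times\Omega_0$. Let $\omega^{n,t}$ be $\omega$ with $\omega_n$ replaced by $t$, and put
$$Da(y)=a(y,\omega^{0,t})-a(y,\omega).$$
In particular, $Da_g=g(\cdot,t)-g(\cdot,\omega_0)$.

Order $\mathbb Z^d$ lexicographically and set
$$\Delta_nZ=\mathbb E[Z\mid\omega_l,\ l\le n]-\mathbb E[Z\mid\omega_l,\ l<n].$$
These are mutually orthogonal projections. The identity $Z-\mathbb EZ=\sum_n\Delta_nZ$ holds for functions of finitely many coordinates, hence on $L^2$. Also, $\Delta_n$ annihilates functions that do not depend on $\omega_n$. The inequalities of Burkholder and Minkowski therefore give, for $r\ge2$,
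$$\|Z-\mathbb EZ\|_r^2\lesssim_r\sum_n\|Z(\omega^{n,t})-Z(\omega)\|_{L^r(\hat\Omega)}^2.\tag{3}$$

We also use the following form of [13, Theorem 6.7].

**(C)** If $|Z(\omega^{n,t})-Z(\omega)|\le c_n(\omega)$ and $\sum_nc_n(\omega)^2\le\sigma^2$ everywhere, then $\mathbb P(|Z-\mathbb EZ|>s)\le4e^{-s^2/(4\sigma^2)}$.

The passage to infinitely many coordinates follows by conditioning on finitely many and using Jensen's inequality.

For $Z_\delta\in L^2(\Omega)$, define its *influence function*
$$\Gamma_\delta(x,\omega,t)=\delta^{-d}\big(Z_\delta(\tau_{-n}\omega^{0,t})-Z_\delta(\tau_{-n}\omega)\big),\qquad n=\lfloor x/\delta\rfloor.$$
Let $\Pi=\Delta_0\mathbb E_t$, where $\mathbb E_t$ integrates out $t$.

**Lemma 5.** If $\Gamma_\delta\to\Gamma$ in $L^2(\mathbb R^d\times\hat\Omega)$, then $\delta^{-d/2}(Z_\delta-\mathbb EZ_\delta)$ converges in law to the centered Gaussian $\mathcal N$ with
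$$\mathbb E|\mathcal N|^2=\int\mathbb E|\Pi\Gamma(x)|^2\,dx,\qquad\mathbb E\mathcal N^2=\int\mathbb E(\Pi\Gamma(x))^2\,dx.\tag{4}$$
The convergence is joint for finitely many such families.

*Proof.* Put
$$\Sigma_\delta\Gamma=-\delta^{d/2}\sum_n\big(\Pi[\Gamma]_\delta(n)\big)\circ\tau_n.$$
The $n$th term lies in the range of $\Delta_n$, so $\|\Sigma_\delta\Gamma\|_2\le\|\Gamma\|_2$. Moreover $\Sigma_\delta\Gamma_\delta=\delta^{-d/2}(Z_\delta-\mathbb EZ_\delta)$. It therefore suffices to treat $\Sigma_\delta\Gamma$ for $\Gamma$ in a dense set.

Take a finite sum $\Gamma=\sum f_i(x)\xi_i(\omega,t)$, where $f_i\in C_c$ and each $\xi_i$ is a bounded function of finitely many coordinates. Then $\Sigma_\delta\Gamma$ has $O(\delta^{-d})$ centered terms, each of size $O(\delta^{d/2})$, with a bounded range of dependence. Its cumulants of order $j\ge3$ are $O(\delta^{jd/2-d})$ and tend to zero. By orthogonality, its second moments are Riemann sums for (4). Joint convergence follows by taking linear combinations. ∎

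Let $X_q=L^q(\mathbb R^d,\lambda^{-d-1}dy)$. Define the *unfolding*
$$\mathcal U_\delta u(x,\omega)=u(\delta(n+\cdot),\tau_{-n}\omega),\qquad n=\lfloor x/\delta\rfloor.$$

**Lemma 6.** If $u\rightrightarrows U$ in $L^q$ in the mean mode, then $\mathcal U_\delta u_\delta\to U$ in $L^q(\mathbb R^d\times\Omega;X_q)$.

*Proof.* Since $\sum_n\lambda(y-n)^{-d-1}\lesssim1$, the maps $\mathcal U_\delta$ are uniformly bounded from $L^q(\mathbb R^d\times\Omega)$ into this space. For the same reason $\mathcal L^q$ embeds in it. So it suffices to take $u_\delta=fa^\delta$ with $f\in C_c$ and $a$ bounded. Then $\mathcal U_\delta u_\delta=f(\delta(n+y))a(y,\omega)$, and dominated convergence in $y$ applies. ∎

## 4. Proof of Theorem 2(a)

Influence functions are linear in $Z_\delta$, so we may assume $\mu_j=f_j\otimes_\delta g_j$. Write $a_j=a_{g_j}$. With $T^{\mathsf T}$ denoting the transpose, put
$$u_1=1,\quad u_{i+1}=T_i(\mu_iu_i),\qquad v_m=\psi,\quad v_{j-1}=T_{j-1}^{\mathsf T}(\mu_jv_j).$$

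Resampling one coordinate replaces $\mu_j$ by $\mu_j+b_j$. Expand multilinearly, and group the terms by the first and last positions occupied by a $b$. The change in $Z_\delta$ is
$$\sum_i\int v_ib_iu_i+\sum_{i<j}\int v_jb_j\,T_{j-1}(\mu_{j-1}+b_{j-1})\cdots(\mu_{i+1}+b_{i+1})T_i(b_iu_i).\tag{5}$$
The $T_j$ commute with translations and dilations. Hence $\Gamma_\delta(x)$ is the expression (5) with $u_i,v_j,\mu_l$ replaced by their unfoldings, and with
$$b_l=[f_l]_\delta(\lfloor x/\delta\rfloor)\,Da_l.$$

Fix $r\ge2$ and $q\ge4r(m+2)(d+1)$. Write $\|w\|_{p,\beta}=\|\lambda^\beta w\|_p$, and let $Y\subset X_q$ have the norm $\|\cdot\|_{q,d+2}$.

*Claim.* Each term of (5) is a bounded multilinear form, with the outer factors $b_i,b_j$ in $Y$ and all other factors in $X_q$.

For $i=j$ this is Hölder's inequality. Suppose $i<j$. Singular integrals are bounded for $\|\cdot\|_{p,\beta}$ when $-d/p<\beta<d/p'$, because $\lambda^{\beta p}$ is then an $A_p$ weight [16, Chapter V]. Start from
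$$\|b_iu_i\|_{q/2,1/4}\le\|b_i\|_Y\|u_i\|_{X_q}.$$
Multiplication by an element of $X_q$ increases $1/p$ by $1/q$ and decreases $\beta$ by $(d+1)/q$. There are at most $m-2$ such steps, so $p\ge2$ and $0\le\beta\le1/4$ throughout. The result therefore lies in $L^p$. It can be paired with $v_jb_j$, since
$$\|v_jb_j\|_{p'}\lesssim\|v_jb_j\|_{q/2,d+1}\le\|v_j\|_{X_q}\|b_j\|_Y.$$
This proves the claim.

By §2, $u_i\rightrightarrows U_i$ for $i\ge2$, and $v_j\rightrightarrows V_j$, in $L^q$. These limits satisfy the same recursions as $u_i,v_j$, with $f_l\otimes a_l$ in place of $\mu_l$, the operators of Lemma 4, and $U_1=1$. Define $\Gamma(x)$ by (5) with the substitutions
$$u_i\mapsto U_i(x),\quad v_j\mapsto V_j(x),\quad\mu_l\mapsto f_l(x)a_l,\quad b_l\mapsto f_l(x)Da_l.\tag{6}$$

The factor $u_1=1$ is a fixed element of $X_q$. By Lemma 6, the other unfoldings converge to the values in (6) in $L^q(\mathbb R^d\times\Omega;X_q)$. The factors $b_l$ converge in $L^s(\mathbb R^d;L^q(\hat\Omega;Y))$ for every $1<s<\infty$.

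Each term contains $b_j$ and $N\le m+1$ other nonconstant factors. Apply Hölder's inequality, using the exponent $1/s=1/2-N/q$ in $x$ for $b_j$. This gives
$$\Gamma_\delta\to\Gamma\quad\text{in }L^2(\mathbb R^d;L^r(\hat\Omega)).$$
Lemma 5 gives convergence in law. By (3), $\|Z_\delta-\mathbb EZ_\delta\|_r\lesssim\delta^{d/2}$ for every $r$, so all moments converge. ∎

## 5. Proof of Theorem 2(b) and (c)

We may assume $\theta<\alpha<1$. Each singular integral is a multiple of $I$ plus a principal value convolution, whose kernel $\mathcal K$ is smooth, homogeneous of degree $-d$ and of mean zero on spheres. The steps below are trivial for $I$, so we consider only the convolution.

**Step 1: an algebra of fields.** Let $\mathcal A$ consist of those $a\in\bigcap_{p<\infty}\mathcal S^p$ such that
$$\|Da\|_{L^p((n+Q)\times\hat\Omega)}\lesssim_{p,\varepsilon}\lambda(n)^{-d+\varepsilon}\qquad(p<\infty,\ \varepsilon>0).$$
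It contains the constants and every $a_g$ with $g$ localized. By Hölder's inequality it is an algebra. We show that it is preserved by $T^\sharp$.

Take a smooth radial dyadic partition $1=\sum_{j\ge0}\vartheta_j$, with $\vartheta_0$ supported in $\{|y|\le2\}$. Let $T_{\le J}$ have kernel $\mathcal K\sum_{j\le J}\vartheta_j$. These operators are uniformly bounded on $L^p$ and have compactly supported kernels. Applying them to the restriction of a field to a large cube, and taking expectations, shows that they are uniformly bounded on $\mathcal S^p$.

They annihilate constants. They also converge to $T^\sharp$ on $\mathcal D$, because $\|(\mathcal K\vartheta_j)*\eta\|_1\lesssim2^{-j}$ for Schwartz $\eta$ of mean zero. Thus $T_{\le J}\to T^\sharp$ strongly on $\mathcal S^p$.

Uniformly in $J$, the norm of $T_{\le J}$ from $L^p(l+Q)$ to $L^p(n+Q)$ is $O(\lambda(n-l)^{-d})$. For small $\varepsilon$,
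$$\sum_l\lambda(n-l)^{-d}\lambda(l)^{-d+\varepsilon}\lesssim\lambda(n)^{-d+2\varepsilon}.$$
Since $D$ commutes with $T_{\le J}$, this proves $T^\sharp\mathcal A\subset\mathcal A$.

**Step 2: averages.** Let $a\in\mathcal A$ with $\langle a\rangle=0$. If $\kappa$ is deterministic and supported in a ball of radius $R\ge1$, then
$$\Big\|\int\kappa a\Big\|_{L^p(\Omega)}\lesssim_{p,\varepsilon}R^{d/2+\varepsilon}\|\kappa\|_\infty+\sum_l\operatorname{osc}_{l+Q}\kappa.\tag{7}$$
The last sum bounds $\int\kappa\,\mathbb Ea$, because $\mathbb Ea$ is periodic with mean zero. For the centered part, resampling $\omega_n$ changes the integral in $L^p$ by at most $C\|\kappa\|_\infty\sum_l\lambda(l-n)^{-d+\varepsilon/2}$. Here $l$ runs over the cells meeting the ball. Young's inequality and (3) give the first term of (7).

**Step 3: a commutator estimate.** For $f\in C_c^\alpha$, $a\in\mathcal A$ and any ball $B$, we claim that
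$$\|T(fa^\delta)-\langle a\rangle Tf-f(T^\sharp a)^\delta\|_{L^p(B\times\Omega)}\lesssim\delta^\theta.\tag{8}$$
We may assume $\langle a\rangle=0$. By Step 1 the difference equals
$$\sum_{j\ge0}\int\mathcal K(y)\vartheta_j(y)\big(f(x-\delta y)-f(x)\big)a(x/\delta-y)\,dy.$$
The term $j=0$ is $O(\delta^\alpha)$ by Minkowski's inequality. For $j\ge1$, use $|f(x-\delta y)-f(x)|\lesssim(2^j\delta)^\theta$. Note also that $f(x-\delta\,\cdot)$ is nonzero on $O(\delta^{-d})$ cells and oscillates by $O(\delta^\alpha)$ on each. So (7) bounds the $j$th term, uniformly in $x$, by a constant times
$$\big(2^{-j(d/2-\varepsilon)}+2^{-j}\big)(2^j\delta)^\theta+\delta^\alpha\min\big(1,(2^j\delta)^{-d}\big).$$
For $\varepsilon<d/2-\theta$ the sum is $O(\delta^\theta+\delta^\alpha\log(2/\delta))$. This proves (8).

**Step 4: iteration.** For $f\in C_c^\alpha$,
$$|[f]_\delta(n)-f(x)|\lesssim\delta^\alpha\lambda(\delta n)^{-d}\lambda(x/\delta-n)^{d+1}.$$
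Indeed, the left side vanishes unless $x$ or $\delta n$ lies in a fixed ball, and then $\lambda(\delta n)\lesssim\lambda(x/\delta-n)$. The argument for (2) now gives
$$\|f\otimes_\delta g-fa_g^\delta\|_{L^p(\mathbb R^d\times\Omega)}\lesssim\delta^\alpha.$$
So we may replace every $f\otimes_\delta g$ by $fa_g^\delta$.

Singular integrals map $C_c^\alpha$ into $C^\alpha$. By (8), Hölder's inequality and induction on $m$, $h_\delta$ is a finite sum of terms $fb^\delta$ with $f\in C_c^\alpha$ and $b\in\mathcal A$, up to an error $O(\delta^\theta)$ in every $L^p(\mathbb R^d\times\Omega)$. By (7) with $R\asymp1/\delta$,
$$\Big\|\int\psi f\,(b^\delta-\langle b\rangle)\Big\|_r\lesssim\delta^{d/2-\varepsilon}+\delta^\alpha.$$
Thus $Z_\delta$ is within $O(\delta^\theta)$ of a constant independent of $\delta$. Theorem 1 identifies that constant as $\int\psi h_0$. This proves (b).

**Optimality.** Take $g_j=1_Q$ for $j<m$, and $g_m=\omega_01_Q$ with $\omega_0$ a fair sign. Then (4) and (6) give the limiting variance $\int|\psi f_mT_{m-1}\cdots T_1f_1|^2$, which is nonzero in general. So no exponent larger than $d/2$ is possible.

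Next take $m=1$, $g=1_{Q+e_1}$ and $f\in C_c^\infty$. Then
$$Z_\delta=\int\psi f+\delta\int f\,\partial_1\psi+O(\delta^2).$$
So no exponent larger than $1$ is possible in (b). ∎

## 6. Proof of Theorem 3

Let $\mathcal Cb(w)=\frac1\pi\int\frac{b(z)}{w-z}\,dA(z)$. The Beurling transform $S=\partial\mathcal C$ is an isometry of $L^2$ and equals its transpose. Put $R_\mu=(I-S\mu)^{-1}$.

We use the standard theory of quasiconformal maps [15], and in particular two facts.

* **(QS)** A $K$-quasiconformal homeomorphism of $\mathbb C$ is quasisymmetric, with distortion function $C_K\max(t^K,t^{1/K})$. Consequently the image of a disc or square has area comparable to its squared diameter.
* **(AIS)** If $|\mu|\le k$ and $1+k<p<1+1/k$, then $\|R_\mu\|_{p\to p}\le C(k,p)$ [14].

Note that $1+1/k=2K/(K-1)$.

### 6.1 Identities and concentration

Let $|\mu|\le k1_{\mathbb D}$, with principal solution $F$, and let $Z=\int\psi F$. Put
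$$\chi=-1_{\mathbb D}\,\mathcal C\psi,\qquad u=1_{\mathbb D}R_\mu1_{\mathbb D},\qquad v=1_{\mathbb D}R_\mu\chi.$$
Then $u=1_{\mathbb D}\partial F$ and $F=z+\mathcal C(\mu u)$. In particular, $|F(z)-z|\le C_k$ and $Z=\text{const}+\int\chi\mu u$.

Let $\mu'=\mu+\nu$ be another such coefficient. Grouping the Neumann series as in (5) gives
$$Z'-Z=\int v\nu u+\int v\nu\,R_{\mu'}S(\nu u).\tag{9}$$

We also have, for almost every $z\in\mathbb D$,
$$v(z)=\frac{\partial F(z)}\pi\int\frac{\psi(w)}{F(w)-F(z)}\,dA(w).\tag{10}$$
To prove this, let $b$ be bounded and supported in $\mathbb D$, and put $G=\mathcal C(I-\mu S)^{-1}b$. Then $\int vb=\int\psi G$ and $\bar\partial G-\mu\partial G=b$. The function $\Phi=G\circ F^{-1}$ vanishes at infinity, and the chain rule gives $(\bar\partial\Phi\circ F)J_F=b\,\partial F$.

So $\bar\partial\Phi$ has compact support and is bounded by a multiple of $|\nabla F^{-1}|$, which lies in $L^p_{\rm loc}$ for some $p>2$. Hence $\Phi=\mathcal C\bar\partial\Phi$, that is,
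$$G(w)=\frac1\pi\int\frac{b(z)\,\partial F(z)}{F(w)-F(z)}\,dA(z).$$
The integral of the absolute value is bounded in $w$. Fubini's theorem now gives (10).

*Proof of (a).* Take $\mu=\phi a^\delta$, and write $N_n(u)=\|u(\delta(n+\cdot))\|_{X_2}$. Resampling $\omega_n$ gives $|\nu(z)|\lesssim\lambda(z/\delta-n)^{-3}$. By (9) and Cauchy–Schwarz,
$$|Z_\delta(\omega^{n,t})-Z_\delta(\omega)|\lesssim\delta^2N_n(u)N_n(v).\tag{11}$$
For $2\le p<2K/(K-1)$, Jensen's inequality and (AIS) give, for every $\omega$,
$$\delta^2\sum_n\big(N_n(u)^p+N_n(v)^p\big)\lesssim\|u\|_p^p+\|v\|_p^p\lesssim1.\tag{12}$$
If also $p\le4$, the inclusion $\ell^p\subset\ell^4$ bounds the sum of squares of the right side of (11) by $C\delta^{4-8/p}$. Apply (C), taking $p=4$ if $K<2$, and $p$ close to $2K/(K-1)$ otherwise. ∎

*The two-scale limits.* For $|c|<1$ define
$$e_c=(I-cS^\sharp a)^{-1}1\in\mathcal S^2,\qquad\mu_{\rm eff}(c)=c\langle ae_c\rangle.$$
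The isometry in Lemma 4 gives
$$1\le\|e_c\|^2=1+\|cae_c\|^2-|\mu_{\rm eff}(c)|^2,$$
and therefore $|\mu_{\rm eff}(c)|\le|c|$. Let $F_0,u_0,v_0$ correspond to the coefficient $\mu_{\rm eff}\circ\phi$.

Multiplication by $\phi a^\delta$ preserves elementary tensors and has norm at most $k$. So Lemma 4 can be applied term by term to the Neumann series. In both modes this gives
$$u\rightrightarrows u_0(x)e_{\phi(x)},\qquad v\rightrightarrows v_0(x)e_{\phi(x)}\qquad\text{in }L^2.\tag{13}$$
The limits are identified by the identity
$$(I-\mathbf S\,\phi a)(we_\phi)=w-S(\mu_{\rm eff}(\phi)w)\qquad(w\in L^2).$$
In particular, almost surely $\mu u\to\mu_{\rm eff}(\phi)u_0$ weakly. These functions are bounded in $L^p(\mathbb D)$ for some $p>2$, so $F_\delta\to F_0$ uniformly, almost surely.

### 6.2 The Gaussian limit

We first prove (b) assuming that
$$\sup_\delta\ \delta^2\sum_n\mathbb E\big(N_n(u)^p+N_n(v)^p\big)<\infty\quad\text{for some }p>4.\tag{14}$$
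For $K<2$ this follows from (12).

Write $a'=a(\cdot,\omega^{0,t})$. After rescaling, $\Gamma_\delta$ is the right side of (9) with
$$u\mapsto\mathcal U_\delta u,\quad v\mapsto\mathcal U_\delta v,\quad\nu\mapsto(\mathcal U_\delta\phi)Da,\quad\mu'\mapsto(\mathcal U_\delta\phi)a'.$$
By Lemma 6, every sequence $\delta\to0$ has a subsequence along which the unfoldings of $u,v,\phi$ converge in $X_2$ for almost every $(x,\omega)$.

Uniformly bounded multipliers that converge locally in measure converge strongly as operators on $L^2$. This applies to the rescaled $\lambda^3\nu$ and $\mu'$. By the Neumann series, $R_{\mu'}$ then converges strongly as well. Thus along the subsequence, by (13),
$$\Gamma_\delta\to\Gamma:=u_0(x)v_0(x)\gamma_{\phi(x)}\quad\text{almost everywhere},$$
where
$$\gamma_c=c\int e_c^2\,Da+c^2\int e_c\,Da\;R_{ca'}S(e_c\,Da).\tag{15}$$

By (11), $|\Gamma_\delta|\lesssim\|\mathcal U_\delta u\|_{X_2}\|\mathcal U_\delta v\|_{X_2}$, and these majorants converge in $L^1(\mathbb C\times\hat\Omega)$. Hence $\Gamma_\delta\to\Gamma$ in $L^1$, along the full family. By (14), $\Gamma_\delta$ is bounded in $L^{p/2}$ with $p/2>2$. Interpolation gives convergence in $L^2$.

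Lemma 5, together with (10) for $F_0$, now proves (b), with
$$\mathbb E|d\mathcal W|^2=\mathbb E|\Pi\gamma_{\phi(z)}|^2\,dA,\qquad\mathbb E(d\mathcal W)^2=\mathbb E(\Pi\gamma_{\phi(z)})^2\,dA.$$
It remains to prove (14) for Hölder $\phi$ and arbitrary $K$.

### 6.3 Hölder envelopes

**Proposition 7.** Let $\phi$ be $\alpha$-Hölder on $\mathbb C$, and put $\rho(z,r)=|F_\delta(z+r)-F_\delta(z)|/r$. For every $s\in\mathbb R$,
$$\mathbb E\rho(z,r)^s\le C_s\qquad(z\in\mathbb C,\ r\ge\delta).$$

*Proof.* For $R\ge2r$ and $|\mu|\le k$, let $\Phi$ be a quasiconformal map with coefficient $\mu$ from $\{r<|y-z|<R\}$ onto $\{1<|\zeta|<e^M\}$, taking inner boundary to inner boundary. Write $M=M_\mu(z;r,R)$. Let $\mathfrak m=|\Phi|^{-2}J_\Phi\,dA$ on the first annulus.

Repeated reflection extends $\Phi$ to a $K$-quasiconformal map of $\mathbb C$ with $\Phi(z)=0$. By (QS),
$$\mathfrak m\{t<|y-z|<2t\}\lesssim1,\qquad\mathfrak m(B(y,t))\lesssim\Big(\frac t{|y-z|}\Big)^{2/K}\quad\text{if }2t\le|y-z|.\tag{16}$$

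Let $|\mu'|\le k$, with corresponding $\Phi'$ and $M'$. The distortion of $H=\Phi'\circ\Phi^{-1}$ satisfies $K_H-1\lesssim|\mu-\mu'|\circ\Phi^{-1}$. Put $E=\frac1{2\pi}\int(K_H-1)|\zeta|^{-2}dA$. In logarithmic coordinates, integrate $|\nabla H|$ along radial segments and along circles, and apply Cauchy–Schwarz. This gives respectively $M'\le M+E$ and $M^2\le M'(M+E)$. Hence
$$|M'-M|\le E\lesssim\int|\mu-\mu'|\,d\mathfrak m.\tag{17}$$

Finally, let $G$ be a quasiconformal map of $\mathbb C$ with coefficient $\mu$. Comparing the image annulus with round annuli by (QS) gives
$$M_\mu(z;r,R)=\log\frac{|G(z+R)-G(z)|}{|G(z+r)-G(z)|}+O(1).\tag{18}$$

*Constant envelopes.* For $|c|\le k$ and $R\ge2$, put $L_R=M_{ca}(0;1,R)-\log R$. By (17), resampling $\omega_n$ changes $L_R$ by at most $C\sum_l\lambda(l-n)^{-3}\mathfrak m(l+Q)$. Apply Young's inequality and group the cells into dyadic annuli. By (16), the sum of squares of these bounds is
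$$\lesssim\sum_l\mathfrak m(l+Q)^2\lesssim\sum_{j\ge0}2^{-2j/K}\lesssim1.$$
By (C), $L_R-\mathbb EL_R$ is subgaussian, uniformly in $R$ and $c$.

To bound the mean, let $G$ have coefficient $ca$. By (QS), $|G(n+Q)|\asymp|G(n+1)-G(n)|^2$, and
$$\sum_{|l|\le R}|G(l+Q)|\asymp|G(n+R)-G(n)|^2\qquad(|n|\le R).$$
So (18) gives
$$\sum_{|n|\le R}e^{-2M_{ca}(n;1,R)}\asymp1.$$
By stationarity, $\mathbb Ee^{-2L_R}\asymp1$. Since $1\le\mathbb Ee^{-2(L_R-\mathbb EL_R)}\lesssim1$, it follows that $|\mathbb EL_R|\lesssim1$. Thus $\mathbb Ee^{sL_R}\le C_s$ for every real $s$.

*Freezing the envelope.* By (QS) we may assume $z\in\delta\mathbb Z^2$. Since $|F_\delta(w)-w|\le C_k$, there is $R_0=R_0(k)\ge2$ such that $\rho(z,R)\asymp1$ for $R\ge R_0$.

Put $c=\phi(z)$. Then $|\phi a^\delta-ca^\delta|\lesssim|\cdot-z|^\alpha$. Summing over dyadic annuli in (17), and using (16), gives
$$M_{\phi a^\delta}(z;\delta,R)=M_{ca^\delta}(z;\delta,R)+O(1)\qquad(2\delta\le R\le R_0).$$
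By (18), $\log(\rho(z,R)/\rho(z,\delta))$ differs by $O(1)$ from a variable with the law of $L_{R/\delta}$. For $\delta\le R\le2\delta$ it is $O(1)$ by (QS).

Taking $R=R_0$ proves the proposition for $r=\delta$. Taking $R=r$ and applying Cauchy–Schwarz proves it for $\delta\le r\le R_0$. ∎

*Proof of (14).* Let $B=B(z,2\delta)$. By (QS),
$$\int_B|u|^2\lesssim|F_\delta(B)|\lesssim\delta^2\rho(z,\delta)^2.$$
Split $\psi=\psi1_{2B}+\psi1_{\mathbb C\setminus2B}$, and correspondingly $v=v'+v''$. The Cauchy kernel is locally integrable, so $\|v'\|_2\lesssim\|\psi1_{2B}\|_2\lesssim\delta$. On $B$, (10) and (QS) give
$$|v''|\lesssim|u|\int_{\mathbb C\setminus2B}\frac{|\psi(w)|}{|w-z|\,\rho(z,|w-z|)}\,dA(w).$$
By Proposition 7 and Minkowski's inequality, this integral has uniformly bounded moments of every order.

Consequently, so do the cell averages
$$I_l=\delta^{-2}\int_{\delta(l+Q)}(|u|^2+|v|^2).$$
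Only $O(\delta^{-2})$ cells meet $\mathbb D$. Jensen's inequality gives
$$\sum_n\big(N_n(u)^p+N_n(v)^p\big)\lesssim\sum_lI_l^{p/2}.$$
This proves (14), and completes the proof of (b). ∎

### 6.4 Sharpness

Choose $\psi=-\bar\partial\zeta$, where $\zeta\in C_c^\infty$ equals $1$ on $\mathbb D$. Then $\chi=1_{\mathbb D}$ and $v=u$.

*The exponent $1$.* Take $g=\omega_01_Q$ with fair signs. We have $\|e_c-1\|_{\mathcal S^2}=O(|c|)$, so (15) gives $\Pi\gamma_c=-c\omega_0+O(|c|^2)$ in $L^1$. For a small smooth envelope $\phi\not\equiv0$, the limiting variance $\int|u_0|^4\,\mathbb E|\Pi\gamma_\phi|^2$ is therefore positive. Hence $\|Z_\delta-\mathbb EZ_\delta\|_2\gtrsim\delta$ for small $\delta$.

*The exponent $2/K$.* Let $\theta>2/K$, and take
$$\phi(z)=-k\frac z{\bar z}1_{\mathbb D}(z),\qquad g=(1-\eta\omega_0)1_Q,$$
where $\omega_0$ is uniform on $\{0,1\}$ and $\eta>0$ is small. The envelope has bounded variation, so it is admissible in [1]. The principal solution $F_*$ with coefficient $\phi$ agrees on $\mathbb D$ with $G_*(z)=z|z|^{1/K-1}$.

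Flipping $\omega_0$ gives $\nu=\pm\eta\phi1_{\delta Q}$. By (9),
$$|Z'_\delta-Z_\delta|\ge\eta\Big|\int_{\delta Q}\phi u^2\Big|-\frac{\eta^2}{1-k}\int_{\delta Q}|u|^2.\tag{19}$$
We claim that, uniformly in $\omega$,
$$\frac{\big|\int_{\delta Q}\phi u^2\big|}{\int_{\delta Q}|u|^2}\longrightarrow c_0:=k\,\frac{\big|\int_Q(y/\bar y)(\partial G_*)^2\big|}{\int_Q|\partial G_*|^2}\qquad(\eta,\delta\to0).\tag{20}$$
Here $c_0>0$, because $\partial G_*>0$ and $\operatorname{Im}(y/\bar y)>0$ in the interior of $Q$.

To prove (20), take any sequences $\eta_j,\delta_j\to0$ and any environments, and put
$$G_j(y)=\frac{F_{\delta_j}(\delta_jy)-F_{\delta_j}(0)}{F_{\delta_j}(\delta_j)-F_{\delta_j}(0)}.$$
These maps are $K$-quasiconformal and fix $0$ and $1$. Their coefficients $\mu_j$ converge almost everywhere to $\mu_*=-ky/\bar y$. So $G_j\to G_*$ locally uniformly [15, §5.3]. Moreover,
$$(\bar\partial-\mu_j\partial)(G_j-G_*)=(\mu_j-\mu_*)\partial G_*\to0\quad\text{in }L^2_{\rm loc}.$$
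Multiply $G_j-G_*$ by a cutoff, and use $\|\partial w\|_2=\|\bar\partial w\|_2$ for compactly supported $w$. This gives $\partial G_j\to\partial G_*$ in $L^2_{\rm loc}$. The ratio in (20) is unchanged by our normalization, so (20) follows.

Write $F_\delta=H\circ F_*$. Then $H$ is a principal solution whose coefficient is supported in $\mathbb D$ and bounded by $\eta k/(1-k^2)$. So $H$ is $K_\eta$-quasiconformal, with $K_\eta\to1$ as $\eta\to0$. By (QS),
$$\int_{\delta Q}|u|^2\ge|F_\delta(\delta Q)|\gtrsim|H(\delta^{1/K})-H(0)|^2\gtrsim\delta^{2K_\eta/K}.$$

Fix $\eta$ so small that $2K_\eta/K\le\theta$, that $\eta/(1-k)\le c_0/4$, and that the ratio in (20) exceeds $c_0/2$ for small $\delta$. Then (19) gives $|Z'_\delta-Z_\delta|\gtrsim\delta^\theta$ for every $\omega$. Conditioning on all coordinates except $\omega_0$,
$$\mathbb E|Z_\delta-\mathbb EZ_\delta|^2\ge\tfrac14\,\mathbb E|Z'_\delta-Z_\delta|^2\gtrsim\delta^{2\theta}.$$
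This proves (c). ∎
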